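# The smallest singular value of a rectangular matrix with infinite variance: exact asymptotics, Gumbel law and one-site localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rectangular matrices with i.i.d. entries of tail index $\alpha\in(0,2)$. We prove that the smallest singular value has order $n^{1/\alpha}(\log n)^{(\alpha-2)/(2\alpha)}$, as conjectured by Han. For regularly varying tails we find the exact constant, and we prove Gumbel fluctuations and Poisson statistics. We also show that each bottom singular vector concentrates on a single coordinate. This solves a problem of Bao, Lee and Xu. No symmetry or centering is assumed.

## 1. Introduction

Let $\mathbf X$ be a $p\times n$ matrix of i.i.d. copies of a real variable $\xi$, with $p/n\to\gamma\in(0,1)$. Let $\sigma_1\le\dots\le\sigma_p$ be its singular values, and let $v_k\in\mathbb R^p$ be the corresponding unit singular vectors.

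### Known results

For centered entries of unit variance, $\sigma_1/\sqrt n\to1-\sqrt\gamma$. Bai and Yin [1] proved this under a fourth moment assumption, which Tikhomirov [11] removed. For symmetric entries of tail index $\alpha\in(2,4)$, Bao, Lee and Xu [3] found Tracy–Widom fluctuations when $\alpha>8/3$ and Gaussian fluctuations when $\alpha<8/3$.

For $\alpha<2$ the limiting spectrum has no gap at zero [5], and much less is known. Tikhomirov [12] gives $\sigma_1\gtrsim\sqrt n$. For symmetric $\xi$ with $\mathbb P(|\xi|>y)\asymp y^{-\alpha}$, the best bounds I know of are
$$c\,n^{1/\alpha}(\log n)^{\frac{2(\alpha-2)}{\alpha}}\le\sigma_1\le C\,n^{1/\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}.$$
The upper bound is due to Bao, Lee and Xu [4] and the lower bound to Han [8]. It is also shown in [4] that most of the mass of $v_1$ lies on $O(n/\log n)$ coordinates.

Bao, Lee and Xu ask for the true order and the precise limiting behavior of $\sigma_1$, and leave open whether $n/\log n$ is optimal. Han conjectures that the upper bound is sharp and lists the limiting distribution as a further open problem.

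### New results

Fix $\alpha\in(0,2)$, and put $\beta=\alpha/2$ and $L=\log n$. We use two alternative hypotheses.

- **(B)** $\mathbb P(|\xi|>y)\asymp y^{-\alpha}$ as $y\to\infty$.
- **(R)** $\mathbb P(|\xi|>y)$ is regularly varying with index $-\alpha$.

**Theorem 1.** Assume (B). For every $D>0$ there is $c>0$ such that, for large $n$,
$$\mathbb P\big(\sigma_1\ge c\,n^{1/\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\big)\ge1-n^{-D}.$$

Under (R), choose $b_n$ with $n\mathbb P(\xi^2>b_n)\sim L$. Let $r>0$ be the unique solution of $\int_0^\infty e^{-u-ru^\beta}du=1-\gamma$, and set
$$\theta=\frac{\gamma}{r\,\Gamma(1+\beta)},\qquad t=\big(\Gamma(2-\beta)\theta\big)^{-1/\beta},\qquad c_*=\frac{\beta}{(1-\beta)t}.$$

**Theorem 2.** Assume (R). There are deterministic numbers $m_n\sim c_*L$, defined by (4.3), such that the following hold for every fixed $k$.

1. $\sigma_k^2/(b_nL)\to c_*$ in probability.
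2. Let $\tau_1<\tau_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$. Then
$$\big(t(\sigma_l^2/b_n-m_n)\big)_{l\le k}\Rightarrow(\log\tau_l)_{l\le k}.$$
In particular, $\mathbb P\big(t(\sigma_1^2/b_n-m_n)>s\big)\to\exp(-e^s)$.
3. $\|v_k\|_\infty\to1$ in probability.

For example, if $\mathbb P(|\xi|>y)\sim y^{-\alpha}$, then $\sigma_1\sim\sqrt{c_*}\,n^{1/\alpha}(\log n)^{(\alpha-2)/(2\alpha)}$ in probability.

### The idea

Liu, Liu, Pan, Zhang and Zhang [9] show that the outliers of a signal $A$ plus heteroskedastic noise of covariance $\Sigma$ are governed by $AA^\top+\Sigma$. Outliers can therefore come from the noise levels as well as from the signal. They obtain the singular vectors from an equivalent of the resolvent.

We borrow the signal-plus-noise viewpoint for a matrix with no planted signal. The large entries serve as the signal and the small entries as the noise, a splitting also used in [4, 8]. A role like that of $\Sigma$ is played by the realized noise energies of the rows, weighted by the diagonal of the projection onto $\ker A$. The bottom eigenvalues turn out to be outliers created by the smallest of these noise levels.

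Our signal has rank of order $n$ and unbounded norm, so the theorems of [9] do not apply. Section 3 proves the comparison we need, and Section 6 gives a diagonal equivalent of the resolvent.

## 2. Preliminaries

Under (B), take $b_n=(n/L)^{1/\beta}$. Put $x=\xi/\sqrt{b_n}$ and $X=\mathbf X/\sqrt{b_n}$, with rows $x_i$ and columns $y_j$. Let $M=XX^\top$, $\lambda_k=\sigma_k^2/b_n$ and $N(E)=\#\{k:\lambda_k\le E\}$.

A superscript $I$ means that the rows in $I$ are deleted, with all deterministic parameters unchanged. We write $(i)$ for $I=\{i\}$. "Whp" means with probability tending to one. The positive constants $c,C$ may change from line to line, and $n$ is always large.

Let $\phi(u)=1-\mathbb Ee^{-u\xi^2}$ and $\psi_n(u)=\frac nL\phi(u/b_n)$. These functions are increasing and concave, and they vanish at $0$.

Under (B), $\psi_n(u)\asymp u^\beta$ for $0\le u\le b_n$. Under (R), Karamata's theorem [6] gives $\phi(u)\sim\Gamma(1-\beta)\mathbb P(\xi^2>1/u)$ as $u\downarrow0$. Hence $\psi_n(u)\to\Gamma(1-\beta)u^\beta$ uniformly on bounded subsets of $[0,\infty)$.

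Put $\beta'=(1+\beta)/2$. In both cases, using Potter's bounds [6] under (R), we have for $0\le u\le1$
$$cu^{\beta'}\le\psi_n(u)\le Cu^{\beta/2},\qquad n\mathbb E\min(1,ux^2)\le CLu^{\beta/2}.\tag{2.1}$$
Thus for all $T\ge1$,
$$n\mathbb P(x^2>T)\le CLT^{-\beta/2},\qquad n\mathbb Ex^21_{x^2\le T}\le CLT.\tag{2.2}$$
Fix $\nu\in(\alpha/2,\min(1,\alpha))$ and define $\kappa\in(0,1/8)$ by $4\kappa=\nu/\alpha-1/2$. Since $b_n=n^{2/\alpha+o(1)}$,
$$\mathbb E|x|^\nu=n^{-1/2-4\kappa+o(1)}.\tag{2.3}$$

Let $G(z)=(M-z)^{-1}$ and $Q(z)=z(z-X^\top X)^{-1}$. The Schur complement formulas give
$$\frac1{G_{ii}}=x_i^\top Q^{(i)}x_i-z,\qquad (G_{ki})_{k\ne i}=-G_{ii}\,G^{(i)}X^{(i)}x_i,\tag{2.4}$$
$$\frac1{Q_{jj}}=1+y_j^\top(M-y_jy_j^\top-z)^{-1}y_j.\tag{2.5}$$

We use two published matrix inequalities.

**(I)** [2, Corollary 3.12 and Remark 3.13] Let $W$ be $p\times n$ with independent centered entries, $|W_{ij}|\le R$ and $\mathbb EW_{ij}^2\le V/n$. Then
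$$\mathbb P(\|W\|>C\sqrt V+y)\le2n\,e^{-y^2/(CR^2)}.$$

**(II)** [13, Lemmas 3.4 and 6.7] Let $Z_a$ be independent centered Hermitian $d\times d$ matrices with $\|Z_a\|\le R$ and $\|\sum_a\mathbb EZ_a^2\|\le V$. Then for $s>0$,
$$\mathbb E\operatorname{tr}\exp\Big(\frac sR\sum_aZ_a\Big)\le d\exp\big(VR^{-2}(e^s-1-s)\big).$$

Call a random vector of length at most $n$ *admissible* if its coordinates are independent and each has law at most twice the law of $x$.

**Lemma 3.** Fix $a\in(0,1)$. There is $c>0$ such that, for every admissible $w$ and every deterministic complex matrix $H$ with $\|H\|\le L^4$, the following hold with probability at least $1-n^{-c}$.

(a) $|w^\top Hw-\sum_jH_{jj}w_j^2|\le n^{-c}$.

(b) If $\sum_j|H_{jj}|\le n^{1-a}$, then $|w^\top Hw|\le n^{-c}$.

*Proof.* By (2.2), replacing each $w_j$ by $w_j1_{|w_j|\le n^\kappa}$ changes $w$ with probability at most $CLn^{-\kappa\beta}$. By (2.3) and (2.2), the truncated vector has mean of norm at most $n^{-2\kappa}$ and coordinate variances at most $CLn^{2\kappa-1}$. Expanding around the mean, its off-diagonal quadratic form has root mean square at most
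$$C\|H\|\big(n^{-4\kappa}+\sqrt L\,n^{-\kappa-1/2}+Ln^{2\kappa-1/2}\big).$$
This proves (a). For (b), use (a) together with the following consequence of concavity and (2.1):
$$\mathbb P\Big(\sum_j|H_{jj}|w_j^2>n^{-a/2}\Big)\le2\sum_j\mathbb E\min(1,n^{a/2}|H_{jj}|x^2)\le2n\mathbb E\min(1,n^{-a/2}x^2)\le CLn^{-a\beta/4}.\qquad\square$$

## 3. The signal-plus-noise comparison

This section holds under either (B) or (R). For $T\ge1$, put
$$\mu=\mathbb E[x\mid x^2\le T],\qquad W_{ij}=(x_{ij}-\mu)1_{x_{ij}^2\le T},\qquad A=X-W.$$
Given $A$, the entries of $W$ are independent, centered and bounded by $2\sqrt T$, with variances at most $CTL/n$. For fixed $T$, (2.3) gives $\sqrt n|\mu|\le n^{-c}$.

Let $P$ be the orthogonal projection onto $\ker A\subset\mathbb R^n$. For $i\in I$, define the *noise levels*
$$U_i^I=\sum_jP^I_{jj}\,x_{ij}^21_{x_{ij}^2\le T},\qquad U_i=U_i^{\{i\}}.$$
Deleting a row adds to $P$ a projection of rank at most one. Therefore
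$$U_i\le U_i^I\le U_i+|I|T.\tag{3.1}$$
Since $P^I$ is a function of $X^I$, (2.2) gives
$$\mathbb E[e^{-uU_i^I}\mid X^I]\le\exp\Big(-\frac Ln\sum_j\psi_n(uP^I_{jj})+CLT^{-\beta/2}\Big),\tag{3.2}$$
with $C$ independent of $T$ and $u$. By concavity, the sum in (3.2) is at least $(n-p)\psi_n(u)$.

**Proposition 4.** Fix $T\ge1$ and $K,\varepsilon,D>0$.

(a) With probability at least $1-n^{-D}$, every unit vector $v$ with $v^\top Mv\le KL$ satisfies
$$v^\top Mv\ge\sum_iU_iv_i^2-\varepsilon L.$$

(b) Whp $N(KL)\le n^{1-c}$, for some $c=c(K)>0$.

*Proof.* **Step 1: reduction to the low spectrum of the signal.** By (I), there is $C_0=C_0(T,D)$ such that $\mathbb P(\|W\|^2>C_0L\mid A)\le n^{-D-5}$. In this step we work on the event $\|W\|^2\le C_0L$. Set
$$\Sigma=\operatorname{diag}\Big(\sum_jP_{jj}W_{ij}^2\Big)_{i\le p},\qquad O=WPW^\top-\Sigma.$$
Both $\Sigma$ and $WPW^\top$ lie between $0$ and $C_0L$, so $\|O\|\le C_0L$. Also
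$$U_i\le(\sqrt{\Sigma_{ii}}+\sqrt n|\mu|)^2+T\le\Sigma_{ii}+T+1.$$
Since $AP=0$, we have $M\succeq XPX^\top=\Sigma+O$.

Let $\Pi$ be the spectral projection of $AA^\top$ on $[0,K_1L]$, and let $Z=\Pi O\Pi$. If $v$ is a unit vector with $v^\top Mv\le KL$, then $\|A^\top v\|\le(\sqrt K+\sqrt{C_0})\sqrt L$. Hence $\|(1-\Pi)v\|\le(\sqrt K+\sqrt{C_0})/\sqrt{K_1}$. For a large constant $K_1$, all such $v$ therefore satisfy
$$v^\top Mv\ge\sum_iU_iv_i^2+v^\top Zv-\varepsilon L/3.\tag{3.3}$$
By Weyl's inequality, $\operatorname{rank}\Pi\le N(K_2L)$, where $K_2=(\sqrt{K_1}+\sqrt{C_0})^2$.

Let $\mathcal N$ be the number of eigenvalues of $Z$ of modulus greater than $2\varepsilon L/3$. Counting dimensions in (3.3) gives
$$N(KL)\le\mathcal N+\#\{i:U_i\le(K+\varepsilon)L\}.\tag{3.4}$$
For $u\le1$, (3.2) and (2.1) give
$$\mathbb P\big(U_i\le(K+\varepsilon)L\big)\le\exp\big(L[u(K+\varepsilon)-cu^{\beta'}+CT^{-\beta/2}]\big).$$
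Take $u$ small. It follows that, for $T$ large in terms of $K+\varepsilon$, the last term in (3.4) is at most $n^{1-c}$ whp.

**Step 2: small rank makes $Z$ small.** We claim that on $\{\operatorname{rank}\Pi\le\rho n\}$, for all $s\ge L^{-1/2}$,
$$\mathbb E[\mathcal N\mid A]\le Cn\exp\big(C\rho Ls^2e^s-cs\sqrt L\big)+n^{-D-1}.\tag{3.5}$$

Condition on $A$. Let $\Phi(H)$ be the sum of $(\sigma-\varepsilon L/3)_+$ over the singular values $\sigma$ of $H$. This function is convex, being a maximum of Ky Fan norms minus constants. Moreover $\mathcal N\le3\Phi(Z)/(\varepsilon L)$.

We use the standard decoupling argument. Index the entries of $W$ by $a,b$. By the definition of $\Sigma$, we can write $Z=\sum_{a\ne b}W_aW_bC_{ab}$, where $C_{(i,j),(k,l)}=P_{jl}\Pi e_ie_k^\top\Pi$.

Thus $Z$ is the average of $4\sum_{a\in J,b\notin J}W_aW_bC_{ab}$ over all index sets $J$. For fixed $J$, we may replace $W_b$ by an independent copy $W'_b$. The terms missing from the full sum over $a,b$ then have conditional mean zero. Two applications of Jensen's inequality give
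$$\mathbb E\Phi(Z)\le\mathbb E\Phi(4\Pi WY),\qquad Y=PW'^\top\Pi.$$

The event $\|W'\|^2>C_0L$ contributes at most $Cn^3n^{-D-5}$. Fix $W'$ outside this event, and apply (II) to the Hermitian dilations of $4W_{ij}\Pi e_ie_j^\top Y$. We may take $R=C\sqrt L$. Since $\operatorname{rank}Y\le\rho n$, the variance parameter is at most
$$\frac{CL}n\max\big(\|Y\|_{\rm HS}^2,\ \|Y\|^2\operatorname{tr}\Pi\big)\le C\rho L^2.$$
Now (3.5) follows from $(\sigma-y)_+\le(R/s)e^{s(\sigma-y)/R}$ and $e^s-1-s\le s^2e^s$.

**Step 3: a weak initial bound.** Say that $\mathsf H(\rho)$ holds if, for every fixed $K$, whp $N(KL)\le\rho n$. Choose $a\in(0,1/2)$ with $(1+2a)\beta'<1$. We prove $\mathsf H(L^{-a})$.

Let $F$ be the projection onto $\ker X^{(1)}$. By (2.4),
$$\mathbb EN(KL)\le2KL\,p\,\mathbb EG_{11}(-KL)\le2p\,\mathbb E\frac{KL}{KL+x_1^\top Fx_1}.$$
With $u=L^{-1-2a}$, the exponential Markov inequality, concavity and (2.1) give
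$$\mathbb P\Big(\sum_jF_{jj}x_{1j}^2\le L^{1+2a}\Big)\le\exp(1-cLu^{\beta'})\le1/L.$$
By Lemma 3(a), $\mathbb EN(KL)\le CnL^{-2a}$. This gives $\mathsf H(L^{-a})$.

**Step 4: bootstrap.** If $\mathsf H(\rho)$ holds, then $\operatorname{rank}\Pi\le\rho n$ whp, for all fixed values of the parameters. Given $K$, take $T$ large as in Step 1, and combine (3.4), (3.5) and Markov's inequality. We do this twice.

- With $\rho=L^{-a}$ and $s=L^{(a-1)/2}$, the first term of (3.5) is at most $Cn\exp(-cL^{a/2})$. This gives $\mathsf H(L^{-3})$.
- With $\rho=L^{-3}$ and $s=\log L$, it is at most $Cn\exp(-c\sqrt L\log L)$. This gives $\mathsf H(\rho_2)$, where $\rho_2=\exp(-\sqrt{L\log L})$.

Now let $T$ be any fixed number. Replacing one column changes $N(K_2L)$ by at most one. So $\mathsf H(\rho_2)$ and McDiarmid's inequality give $N(K_2L)\le2\rho_2n$ with probability at least $1-e^{-\sqrt n}$.

Apply (3.5) with $\rho=2\rho_2$ and $s=\frac12\sqrt{L\log L}$. Its first term is at most $Cn\exp(-cL\sqrt{\log L})$. Thus $\mathcal N=0$ with probability at least $1-Cn^{-D-1}$. Then (3.3) gives (a), and (3.4) with $T$ large gives (b). $\square$

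**Proof of Theorem 1.** Take $T=1$. By (3.2) and (B), for a large constant $u$,
$$\mathbb P(U_i\le L/u)\le\exp\big(L[C-cu^\beta]\big)\le n^{-D-2}.$$
Apply Proposition 4(a) with $K=1/u$, $\varepsilon=1/(2u)$ and $D+1$ in place of $D$. It gives $\lambda_1\ge L/(2u)$ with probability at least $1-n^{-D}$. Finally, $\sigma_1^2=(n/L)^{2/\alpha}\lambda_1$. $\square$

## 4. The constant and the centering

From now on we assume (R). For $z=E+\mathrm i/L$ with $0\le E\le2c_*L$, we have $\|Q(z)\|\le CL^2$. Deleting a row changes $Q(z)$ by a matrix of rank at most one. Hence
$$\sum_j|Q^I_{jj}(z)-Q_{jj}(z)|\le C|I|L^2.\tag{4.1}$$
Let $q_j(E)$ be the point of $[n^{-1/4},1]$ nearest to $\operatorname{Re}Q_{jj}(E+\mathrm i/L)$. These numbers also satisfy (4.1).

**Lemma 5.** For fixed $T$ and any deterministic $E_n\in[0,2c_*L]$, in probability,
$$\frac1n\sum_j|q_j(E_n)-P_{jj}|\to0,\qquad\frac1n\sum_jq_j(E_n)^\beta\to\theta.$$

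*Proof.* Let $F$ be the spectral projection of $X^\top X$ on $[0,KL]$, with $K$ large. Its rank is $n-p+N(KL)$. For $z=-1$ or $z=E_n+\mathrm i/L$,
$$\tfrac1n\|Q(z)-F\|_{\rm HS}^2\le CL^4N(KL)/n+C/K^2.$$
Since $XP=WP$, whp $\|(1-F)P\|^2\le C_0/K$. Also $\operatorname{tr}P\ge n-p$, so
$$\|P-F\|_{\rm HS}^2=\operatorname{tr}F-\operatorname{tr}P+2\operatorname{tr}(1-F)P\le N(KL)+2C_0n/K.$$
Use Proposition 4(b) and then let $K\to\infty$. The matrices $P$, $Q(-1)$ and $Q(E_n+\mathrm i/L)$ are thus within $o_{\mathbb P}(\sqrt n)$ of each other in Hilbert–Schmidt norm, and their normalized traces tend to $1-\gamma$. This proves the first claim. It also reduces the second claim to the same statement for $Q_{jj}=Q_{jj}(-1)\in(0,1]$.

Let $H=(M-y_1y_1^\top-y_2y_2^\top+1)^{-1}$, and put $V_j=\sum_iH_{ii}x_{ij}^2$ for $j=1,2$. The difference $H-(M-y_jy_j^\top+1)^{-1}$ is independent of $y_j$ and has rank and norm at most one. By (2.5) and Lemma 3, $Q_{jj}=(1+V_j)^{-1}+o_{\mathbb P}(1)$.

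Given $H$, the variables $V_1,V_2$ are i.i.d. Put $r_n=\sum_i\phi(H_{ii}/b_n)$. Since $0<H_{ii}\le1$ and $\phi$ is regularly varying at zero, for each fixed $u>0$,
$$\mathbb E[e^{-uV_1}\mid H]=\exp\big(-(1+o(1))r_nu^\beta\big),$$
uniformly in $H$. For $s>0$, define
$$g_s(y)=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}e^{-u-yu^\beta}du.$$
Dominated convergence gives $\mathbb E[(1+V_1)^{-s}\mid H]=g_s(r_n)+o(1)$. By exchangeability, the first two moments of $\frac1n\sum_jQ_{jj}^s$ agree with those of $g_s(r_n)$ up to $o(1)$.

For $s=1$ this shows $g_1(r_n)\to1-\gamma$, and so $r_n\to r$, in probability. For $s=\beta$ it then shows $\frac1n\sum_jQ_{jj}^\beta\to g_\beta(r)$. Finally, integrating the derivative of $e^{-u-ru^\beta}$ gives $g_1(r)+r\Gamma(1+\beta)g_\beta(r)=1$. Hence $g_\beta(r)=\theta$. $\square$

### The centering

For $\operatorname{Re}u>0$, define
$$\Psi(u,E)=-\sum_j\log\Big(1-\frac Ln\psi_n(uq_j(E))\Big),\qquad h(u)=\Gamma(1-\beta)\theta u^\beta=\frac{(u/t)^\beta}{1-\beta}.$$
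Then
$$h(t)=1+tc_*,\qquad h'(t)=c_*,\qquad h''(t)=-\beta/t^2.\tag{4.2}$$
On compact subsets of the right half-plane, $\Psi/L$ is analytic and bounded by a deterministic constant, by (2.1). By Vitali's theorem, whenever $\frac1n\sum_jq_j^\beta\to\theta$, we have $\Psi/L\to h$ locally uniformly, together with all derivatives. By Lemma 5, the same holds for $\bar\Psi=\mathbb E\Psi$, along any sequence $E_n\in[0,2c_*L]$.

The function $J_n(E)=\max_{t/2\le u\le2t}(\bar\Psi(u,E)-uE)$ is continuous. The limit of $J_n(yL)/L$ is $\max_{t/2\le u\le2t}(h(u)-uy)$, which is strictly decreasing in $y$ and equals $1$ at $y=c_*$. So we can choose $m_n\sim c_*L$ with
$$J_n(m_n)=\log\frac p{\sqrt{2\pi\beta L}}.\tag{4.3}$$
From now on $q_j$, $\Psi$ and $\bar\Psi$ are evaluated at $E=m_n$. The maximizer $u_n$ in (4.3) tends to $t$, so $\bar\Psi'(u_n)=m_n$.

### Choice of parameters

By a diagonal argument, choose $T=T_n\to\infty$, with $T\le\sqrt L$, so slowly that:

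- the conclusion of Proposition 4(a) holds whp with $K=2c_*$ and $\varepsilon=o(1)$;
- $\frac{T^2}n\sum_j|q_j-P_{jj}|\to0$ in probability.

Define
$$\Delta=\Big|\frac1n\sum_jq_j^\beta-\theta\Big|+\frac{T^2}n\sum_j|q_j-P_{jj}|+L\sum_{u\in\{u_n,\,u_n+1/L\}}|\Psi(u)-\bar\Psi(u)|.$$

For bounded $u>0$, the map $q\mapsto-\log\mathbb Ee^{-uqx^2}$ is increasing and concave, vanishes at $0$, and is at most $CL/n$ on $[0,1]$. It is therefore $CLn^{-3/4}$-Lipschitz on $[n^{-1/4},1]$. By (4.1), deleting or replacing a row changes $\Psi(u)$ by at most $CL^3n^{-3/4}$. The Efron–Stein inequality gives $\operatorname{Var}\Psi(u)\le CL^6n^{-1/2}$.

Hence $\Delta\to0$ in probability. The same Lipschitz estimates give $|\Delta^I-\Delta|\le n^{-1/2}$ for bounded $|I|$.

Whenever $\Delta^I=o(1)$, (3.2) and (4.2) give
$$\mathbb E[e^{-tU_i^I}\mid X^I]\le n^{-1-tc_*+o(1)}.\tag{4.4}$$
A union bound shows that, for each fixed $\varepsilon>0$, whp $\min_iU_i\ge(c_*-\varepsilon)L$.

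We can thus fix $\varepsilon_n\to0$, with $\varepsilon_n\ge L^{-1/2}$ and $|m_n-c_*L|\le\varepsilon_nL$, such that whp
$$\Delta\le\varepsilon_n/3,\qquad\min_iU_i\ge(c_*-\varepsilon_n)L,\qquad v^\top Mv\ge\sum_iU_iv_i^2-\varepsilon_nL.\tag{4.5}$$
The last inequality is for all unit $v$ with $v^\top Mv\le2c_*L$. Define
$$\Lambda=(c_*+\sqrt{\varepsilon_n})L,\qquad B=\{i:U_i\le\Lambda\},\qquad B^+=\{i:U_i\le\Lambda+2T\}.$$

The next lemma shows that the rows in $B$, although rare, still obey Lemma 3.

**Lemma 6.** Fix $k$ and let $|I|=k$. Given $X^I$ with $\Delta^I\le2\varepsilon_n$, there is a law $\tilde{\mathbb P}$, under which the rows in $I$ are independent and admissible, such that every event $\mathcal E$ satisfies
$$\mathbb P(\{I\subset B^+\}\cap\mathcal E\mid X^I)\le n^{-k+o(1)}\,\tilde{\mathbb P}(\mathcal E).$$
Consequently:

(a) Whp $|B^+|\le n^{o(1)}$.

(b) Suppose that for each $i$ we are given at most $L^3$ matrices of norm at most $L^4$, all functions of $X^{(i)}$. Then whp the conclusions of Lemma 3 hold for $w=x_i$ and all these matrices, simultaneously for all $i\in B$.

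*Proof.* Let $\tilde{\mathbb P}$ have density proportional to $\exp(-t\sum_{i\in I}U_i^I)$. This is a product law, and each coordinate has density at most $(1-CL/n)^{-1}\le2$.

By (3.1), on $\{I\subset B^+\}$ we have $e^{tU_i^I}\le n^{tc_*+o(1)}$ for $i\in I$. With (4.4), this proves the inequality. For (a) and (b), take $k=1$ and sum over $i$ on the event $\Delta\le\varepsilon_n$. $\square$

## 5. Poisson statistics of the effective noise levels

For $i\in I$, put
$$S_i^I=\sum_jq_j^Ix_{ij}^2,\qquad S_i=S_i^{\{i\}}.$$
We first prove a sharp large deviation estimate. It combines exponential tilting, as in Bahadur–Rao, with Stone's approach to local limit theorems [10].

**Lemma 7.** Fix $s\in\mathbb R$ and $|I|$, and let $i\in I$. Uniformly on $\{\Delta^I\le2\varepsilon_n\}$,
$$p\,\mathbb P(S_i^I\le m_n+s\mid X^I)\to e^{ts},\qquad p\,\mathbb P(S_i^I\le m_n+s,\ U_i^I>\Lambda\mid X^I)\to0.$$

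*Proof.* Fix any sequence of such realizations of $X^I$, and write $S=S_i^I$ and $\Psi=\Psi^I$. Then $\Psi/L\to h$ locally uniformly, and $\Psi(u_n)=\bar\Psi(u_n)+o(1)$. Comparing difference quotients at $u_n$ and $u_n+1/L$, and using $|\Psi''|+|\bar\Psi''|\le CL$, we get $\Psi'(u_n)=m_n+O(1)$.

Let $\hat{\mathbb P}$ have density $e^{\Psi(u_n)-u_nS}$. Under it, $x_i$ is admissible. By (4.3), for any event $\mathcal E$,
$$p\,\mathbb P(\mathcal E\mid X^I)=(1+o(1))\sqrt{2\pi\beta L}\;\hat{\mathbb E}\big[e^{u_n(S-m_n)}1_{\mathcal E}\big].\tag{5.1}$$
Consider the characteristic function
$$\chi(\zeta)=\hat{\mathbb E}e^{-\mathrm i\zeta(S-m_n)}=\exp\big(\Psi(u_n)-\Psi(u_n+\mathrm i\zeta)+\mathrm i\zeta m_n\big).$$
By Taylor's formula and (4.2), $\chi(\zeta/\sqrt L)\to e^{-\beta\zeta^2/(2t^2)}$.

For each fixed $K$ we also have $|\chi(\zeta)|\le e^{-c_KL\zeta^2}$ on $[-K,K]$. Near zero this follows from Taylor's formula. Elsewhere it follows from $\Psi/L\to h$ and
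$$\operatorname{Re}h(t+\mathrm i\zeta)-h(t)=\theta\beta\int_0^\infty(1-\cos\zeta y)e^{-ty}y^{-1-\beta}dy>0\qquad(\zeta\ne0).$$

Fourier inversion and dominated convergence now give
$$\sqrt{2\pi\beta L}\;\hat{\mathbb E}g(S-m_n)\to t\int g\tag{5.2}$$
for every continuous integrable $g$ whose Fourier transform has compact support.

For $u>0$, the function $e^{u(y-s)}1_{y\le s}$ lies between two such functions whose integrals are arbitrarily close [7]. So (5.2) holds for it too. Squeeze $u_n$ between $t-\delta$ and $t+\delta$, and let $\delta\to0$. Then (5.1) gives the first limit, namely $t\int_{-\infty}^se^{ty}dy=e^{ts}$.

On the second event,
$$V:=\sum_j|P^I_{jj}-q^I_j|\,x_{ij}^21_{x_{ij}^2\le T}\ge U_i^I-S\ge\sqrt{\varepsilon_n}\,L/2.$$
By (2.2) and the definition of $\Delta$, we have $\hat{\mathbb E}V\le CL\varepsilon_n/T$. The variance of $V$ under $\hat{\mathbb P}$ is at most $T\,\hat{\mathbb E}V\le CL\varepsilon_n$. By Chebyshev's inequality, the event has $\hat{\mathbb P}$-probability at most $C/L$. So (5.1) is $O(L^{-1/2})$. $\square$

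**Proposition 8.** Let $S_{(1)}\le S_{(2)}\le\cdots$ be the ordered values of $(S_i)_{i\in B}$. For each fixed $k$,
$$\big(t(S_{(l)}-m_n)\big)_{l\le k}\Rightarrow(\log\tau_l)_{l\le k}.$$

*Proof.* We apply the method of factorial moments on the event $\Delta\le\varepsilon_n$, which holds whp. It suffices to show that, for $I=\{1,\dots,k\}$ and any $s_1,\dots,s_k$,
$$p^k\,\mathbb P\big(\Delta\le\varepsilon_n,\ I\subset B,\ S_i\le m_n+s_i\ \text{for all }i\in I\big)\to e^{t(s_1+\dots+s_k)}.\tag{5.3}$$

The weights $|q_j^{(i)}-q_j^I|$ do not depend on $x_i$, and by (4.1) they sum to $O(L^2)$. By Lemmas 3(b) and 6, the event
$$\Big\{\Delta^I\le2\varepsilon_n,\ I\subset B,\ \max_{i\in I}|S_i-S_i^I|>n^{-c}\Big\}$$
has probability $o(p^{-k})$. Discard it, and fix $\delta>0$. The event in (5.3) is then contained in
$$\{\Delta^I\le2\varepsilon_n,\ S_i^I\le m_n+s_i+\delta\ \text{for all }i\in I\}.$$
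By (3.1), it contains
$$\{\Delta^I\le\varepsilon_n/2,\ U_i^I\le\Lambda\text{ and }S_i^I\le m_n+s_i-\delta\ \text{for all }i\in I\}.$$
Given $X^I$, the pairs $(S_i^I,U_i^I)$ are independent. Also $\Delta^I\le\varepsilon_n/2$ whp. Apply Lemma 7 and let $\delta\to0$. $\square$

## 6. A diagonal equivalent of the resolvent

Let $z_0=m_n+\mathrm i/L$ and $\mathcal Z=\{z_0-l/L:\ l=0,1,\dots,\lfloor Lm_n\rfloor\}$. This grid has $O(L^2)$ points. Write $1_B$ for the coordinate projection onto $B$.

**Lemma 9.** Whp, for all $z\in\mathcal Z$,
$$\big\|G(z)-\operatorname{diag}(G_{ii}(z)1_{i\in B})\big\|\le o(1)\,(1+\|G(z)\|).$$

*Proof.* Let $F$ be the spectral projection of $M$ on $[0,(c_*+2\varepsilon_n)L]$. By (4.5), each unit vector $v$ in its range satisfies
$$c_*+2\varepsilon_n\ge c_*-2\varepsilon_n+\sqrt{\varepsilon_n}\,\|1_{B^c}v\|^2.$$
Thus $\|1_{B^c}F\|^2\le4\sqrt{\varepsilon_n}$. Also $\|(1-F)G\|\le1/(\varepsilon_nL)\le L^{-1/2}$. Together these give $\|G-1_BG1_B\|\le o(1)(1+\|G\|)$.

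It remains to bound the off-diagonal part of $1_BG1_B$. The set
$$B_i=\{k\ne i:U_k^{\{i,k\}}\le\Lambda+2T\}$$
is a function of $X^{(i)}$. By (3.1), $B\setminus\{i\}\subset B_i\subset B^+$.

The matrix $Y_i=1_{B_i}G^{(i)}X^{(i)}$ has $\|Y_i\|^2\le CL^3$ and rank at most $|B^+|$. Apply Lemma 6 to $Y_i^*Y_i$. Whp, $\|Y_ix_i\|^2\le n^{-c}$ for all $i\in B$ and $z\in\mathcal Z$. By (2.4), the off-diagonal part has squared Hilbert–Schmidt norm at most $|B|n^{-c}\|G\|^2=o(1)\|G\|^2$. $\square$

**Lemma 10.** There is $\omega=O(L^{-2})$ such that whp, for all $i\in B$ and $z\in\mathcal Z$,
$$\operatorname{Re}\frac1{G_{ii}(z)}\ge(1-\omega)S_i-\operatorname{Re}z-\frac1L,\qquad\Big|\frac1{G_{ii}(z_0)}-(S_i-m_n)\Big|\le\omega S_i+\frac2L.$$

*Proof.* Let $\eta_j$ be the spectral measure of $M-y_jy_j^\top$ with respect to the vector $y_j$. This matrix is independent of $y_j$ and has at most $N(2c_*L)+1$ eigenvalues in $[0,2c_*L]$. By Proposition 4(b), Lemma 3(b) and Markov's inequality, whp all but $n^{1-c}$ indices $j$ satisfy $\eta_j([0,2c_*L])\le n^{-c}$.

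For such $j$ and for $z=E+\mathrm i/L\in\mathcal Z$, formula (2.5) gives
$$Q_{jj}(z)=\frac{1+O(L^{-2})}{a_j(E)},\qquad a_j(E)=1+\int_{\lambda>2c_*L}\frac{d\eta_j(\lambda)}{\lambda-E}.$$
Note that $1\le a_j(E)\le a_j(m_n)$. Take $\omega=C_1L^{-2}$ with $C_1$ large, and put
$$d_j(z)=\big((1-\omega)q_j-\operatorname{Re}Q_{jj}(z)\big)_++\big(|Q_{jj}(z_0)-q_j|-\omega q_j\big)_+.$$
Then $d_j(z)\le Cn^{-1/4}$ for these $j$, and $d_j(z)\le CL^2$ for all $j$. By (4.1), whp $\sum_jd_j^{(i)}(z)\le n^{1-c}$ for all $i$ and $z$.

Lemma 6(b) now shows that whp, for all $i\in B$ and $z\in\mathcal Z$,
$$\sum_jd_j^{(i)}(z)x_{ij}^2\le n^{-c},\qquad\Big|x_i^\top Q^{(i)}(z)x_i-\sum_jQ^{(i)}_{jj}(z)x_{ij}^2\Big|\le n^{-c}.$$
Inserting these bounds into (2.4) proves both claims. $\square$

### Proof of Theorem 2

**No eigenvalue lies far to the left.** We claim that whp
$$\lambda_1>\min(m_n,\,S_{(1)}-2).\tag{6.1}$$
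Otherwise, choose $z\in\mathcal Z$ with $|\operatorname{Re}z-\lambda_1|\le1/L$. Then $\|G(z)\|\ge L/2$.

On the other hand, $S_i\ge\operatorname{Re}z+1$ for all $i\in B$. So Lemma 10 gives $|G_{ii}(z)|\le2$ on $B$, and Lemma 9 gives $\|G(z)\|\le3$. This is a contradiction.

**The resolvent at $m_n$.** Let $\mathcal D$ be the diagonal matrix with entries $(S_i-m_n)^{-1}$ for $i\in B$, and $0$ otherwise. By Proposition 8, $\mathcal D$ is well defined whp and $\|\mathcal D\|=O_{\mathbb P}(1)$.

Since $\omega S_i\le\omega|S_i-m_n|+C/L$, Lemma 10 gives $\max_{i\in B}|G_{ii}(z_0)-\mathcal D_{ii}|=o_{\mathbb P}(1)$. Lemma 9 then gives $\|G(z_0)\|=O_{\mathbb P}(1)$ and $\|G(z_0)-\mathcal D\|=o_{\mathbb P}(1)$. As $|z_0-m_n|=1/L$, the resolvent identity yields
$$\big\|(M-m_n)^{-1}-\mathcal D\big\|\to0\quad\text{in probability.}\tag{6.2}$$

**Eigenvalues.** By (6.1) and Proposition 8, the negative eigenvalues of both matrices in (6.2) are bounded away from zero in probability. By Weyl's inequality, the two matrices whp have the same number of negative eigenvalues. Matching the negative and the positive eigenvalues in order, we get for each fixed $k$
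$$(\lambda_k-m_n)^{-1}-(S_{(k)}-m_n)^{-1}\to0\quad\text{in probability.}$$
Since $S_{(k)}-m_n$ is tight, $\lambda_k-S_{(k)}\to0$ in probability. Part 2 now follows from Proposition 8. Part 1 follows from part 2 and $m_n\sim c_*L$.

**Eigenvectors.** The limiting Poisson points are distinct. Hence the distance from $(S_{(k)}-m_n)^{-1}$ to the other eigenvalues of $\mathcal D$ is bounded below in probability. The corresponding eigenvector of $\mathcal D$ is a coordinate vector $e_{i_k}$. By (6.2) and the Davis–Kahan theorem, $|\langle v_k,e_{i_k}\rangle|\to1$ in probability. This proves part 3. $\square$
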